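\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{center}
{\Large\bf Additive energy in Doubly Special Relativity:\\ one model for every Doppler law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The all-order Doubly Special Relativity (DSR) models known to have an additive energy are the models of Mandanici and the $\kappa$-Poincar\'e kinematics. We find all the analytic, isotropic models with additive energy in which the first particle of a pair transforms as if it were alone and the second keeps its mass. No associativity, Hopf algebra or momentum-space metric is assumed. There is such a model for every law of transformation of the photon energy under boosts. That law fixes the energy of massive particles, and it fixes the composition of momenta up to a redefinition of directions. The earlier models form a one-parameter family in this infinite-dimensional space, and they are its only associative members. We also give a two-parameter family in closed form, valid at all energies and for all boosts, with an invariant maximum momentum.
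\end{abstract}

\section{Introduction}

In Doubly Special Relativity~\cite{AC,MS} a second invariant scale deforms the action of the boosts, and the conservation laws have to be deformed accordingly~\cite{JV}. In general the energy of a system is then no longer the sum of the energies of its parts. This is an obstacle for statistical mechanics, and recent work on DSR gases still introduces additivity as a separate modelling assumption~\cite{XYSZ}.

Mandanici~\cite{M} showed that the obstacle can be avoided. In his models the energy and a nonlinear function $\vec\pi(\vec p)$ of the spatial momentum form an ordinary additive four-vector, so that
\begin{equation}
[N_i,E]=\pi_i ,\qquad E=\sqrt{m^2+\vec\pi^{\,2}} . \label{old}
\end{equation}
Energy is also additive in the bicrossproduct basis of $\kappa$-Poincar\'e~\cite{MR}, where the rapidity acting on the second particle of a pair depends on the momentum of the first~\cite{GM}. Beyond these cases, general compatibility conditions have been worked out at first and second order in the deformation scale~\cite{CCM,CCR1}, and additive energy has been examined at first order in~\cite{Lobo}. The all-order construction of~\cite{CCR2} starts from a maximally symmetric momentum space and builds the composition law out of its isometries.

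We adopt the relativity principle in the form used in~\cite{CCR2}, drop the geometric assumptions, and ask for all the models with additive energy. The answer is governed by the Doppler law $dE/d\xi=D(E)$, which gives the change of the energy of a photon under a boost of rapidity $\xi$ along its direction. The models of~\cite{M} have $D(E)=E$, and $\kappa$-Poincar\'e has $D(E)=(1-e^{-aE})/a$. In the next sections we show that every analytic function $D(E)=E+O(E^2)$ occurs, and we reconstruct the model from it.

\section{The ordered DSR models with additive energy}

\subsection{The general construction}

Until Section~\ref{expl} all maps are real-analytic near zero momentum and Lorentz transformations are close to the identity. The results therefore hold to all orders in the deformation scale, with convergent series.

We use auxiliary variables $P=(P_0,\vec P)$ that transform linearly for a single particle~\cite{JV}. This is no restriction, since an analytic action of a semisimple Lie algebra is linear in suitable analytic coordinates around a fixed point~\cite{GS}. We write $P^2=P_0^2-|\vec P|^2$ and $u=(1,\vec 0)$, and denote the Minkowski metric by $\eta$. We remain free to make the change of variables
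\begin{equation}
P\to\varphi(P^2)\,P,\qquad \varphi(0)=1. \label{gauge}
\end{equation}
The choice of the physical spatial momentum $\vec p$ as a function of $P$, which is the freedom exploited in~\cite{M}, plays no role below and can be added to any of our models.

An \emph{ordered additive model} consists of an energy $E(P)$, equal to $P_0$ plus higher-order terms, and a composition law $P\oplus Q\equiv L_P(Q)$, with the following properties.
\begin{itemize}
\item[(a)] $P\oplus0=P$ and $0\oplus Q=Q$. Under the group $O(3)$ of rotations and reflections, $E$ is invariant and $\oplus$ is covariant.
\item[(b)] $E(P\oplus Q)=E(P)+E(Q)$.
\item[(c)] For each Lorentz transformation $\Lambda$,
\begin{equation}
\Lambda(P\oplus Q)=\Lambda P\oplus Q',\qquad Q'^2=Q^2 . \label{cov}
\end{equation}
\end{itemize}
Since $L_P$ is locally invertible, the first equation in (\ref{cov}) defines $Q'$, and $(P,Q)\to(\Lambda P,Q')$ is automatically a group action. The content of (c) is that the second particle keeps its mass. Nothing else is assumed about the dependence of $Q'$ on $P$ and $Q$.

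\paragraph{The metric.}
Let $g_P$ be the image of $\eta$ under the derivative of $L_P$ at $Q=0$. This defines a Lorentzian metric on momentum space, with $g_0=\eta$. The map $Q\to Q'$ fixes the origin and preserves $Q^2$, so its derivative at the origin preserves $\eta$. By (\ref{cov}), $g$ is then Lorentz invariant. By (b), the derivative of $L_P$ at the origin pulls $dE$ back to $dP_0$. Hence the energy obeys the eikonal equation
\begin{equation}
g^{-1}(dE,dE)=1 . \label{eik}
\end{equation}

The normal coordinates of $g$ at the origin transform linearly, and we adopt them as our variables $P$. On the axis $\vec P=0$, rotation invariance and (\ref{eik}) give
\begin{equation}
E(tu)=t,\qquad dE|_{tu}=dP_0 . \label{axis}
\end{equation}
Thus $P^2=m^2$, where $m$ is the rest energy.

\paragraph{The mass as a distance.}
Let $\Gamma(P,K)$ be the signed squared geodesic distance of $g$, and set $\sigma(P,K)=(L_P^{-1}K)^2$. We claim that $\sigma=\Gamma$.

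At $Q=tu$, equation (\ref{axis}) gives $d(Q^2)=2t\,dE$. The map $L_P$ preserves $dE$, so at $K=L_P(tu)$ we have $\sigma=t^2$ and $d_K\sigma=2t\,dE$. By (\ref{eik}), at these points
\begin{equation}
g^{-1}(d_K\sigma,d_K\sigma)=4\sigma . \label{HJ}
\end{equation}
Condition (c) says that $\sigma$ is Lorentz invariant, so (\ref{HJ}) holds at all the pairs $(\Lambda P,\Lambda L_P(tu))$. These fill an open set. Indeed, at $\Lambda=1$, $P=0$, $t\neq0$, varying $P$ moves the first entry in every direction, while varying $\Lambda$ and $t$ moves the second entry in every direction and leaves the first fixed. By analyticity, (\ref{HJ}) holds everywhere.

Equation (\ref{HJ}) is the Hamilton--Jacobi equation of Synge's world function~\cite{Synge}. To solve it, take normal coordinates $X$ centred at $P$, in which $\Gamma=X^2$. By the definition of $g$, the difference $\delta=\sigma-X^2$ is at least of third order in $X$. By the Gauss lemma, (\ref{HJ}) becomes
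\[
4X_\mu\frac{\partial\delta}{\partial X_\mu}+g^{-1}(d\delta,d\delta)=4\delta .
\]
A lowest nonzero term $\delta_j$ of degree $j\ge3$ would satisfy $(j-1)\delta_j=0$. Hence $\delta=0$, that is,
\begin{equation}
\Gamma(P,P\oplus Q)=\Gamma(0,Q)=m_Q^2 . \label{dist}
\end{equation}
The identification of mass with geodesic distance is a postulate of relative locality~\cite{AFKS}. Here it follows from the additivity of the energy.

\paragraph{The converse.}
Let $g$ be any Lorentz-invariant metric with $g_0=\eta$, written in normal coordinates. Let $E=P_0+\dots$ be any $O(3)$-invariant solution of (\ref{eik}). We construct a composition law by a parameter-dependent version of the Morse lemma.

The matrix $(\eta^{-1}g_P)^{-1/2}$ maps $\eta$-orthonormal frames to $g_P$-orthonormal frames. Composing it with a pure boost, we obtain an isometry $I_P$ from Minkowski space to the tangent space at $P$ with $I_Pu=\nabla E(P)$. It is analytic and $O(3)$ covariant, and $I_0=1$. Put
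\[
K=\exp_P(I_PX),\qquad \varepsilon=E(K)-E(P),
\]
so that $\Gamma(P,K)=X^2$.

By (\ref{eik}), the integral curves of $\nabla E$ are unit-speed geodesics. Together with the Gauss lemma this gives $\varepsilon=X_0$ and $\partial\varepsilon/\partial X_i=0$ on the axis $\vec X=0$. We can therefore use $(\varepsilon,\vec X)$ as coordinates, and Taylor's formula gives
\[
X_0=\varepsilon+h_{ij}X_iX_j,\qquad
h_{ij}=\int_0^1(1-\tau)\,\frac{\partial^2X_0}{\partial X_i\partial X_j}(\varepsilon,\tau\vec X)\,d\tau .
\]
The symmetric matrix $M=1-(2\varepsilon+h_{ij}X_iX_j)\,h$ equals the identity at $X=0$. With $\vec Y=M^{1/2}\vec X$ we find
\[
\Gamma(P,K)=\varepsilon^2-|\vec Y|^2 .
\]
The map $\Phi_P:(\varepsilon,\vec Y)\mapsto K$ is a local diffeomorphism, analytic in all its arguments and $O(3)$ covariant. We define
\begin{equation}
L_P=\Phi_P\circ\Phi_0^{-1}. \label{law}
\end{equation}
This law satisfies (a), (b) and (\ref{dist}) by construction. It satisfies (c) because
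\[
Q'^2=\Gamma(\Lambda P,\Lambda(P\oplus Q))=\Gamma(P,P\oplus Q)=Q^2 .
\]
The second-order terms of (\ref{dist}) show that its metric is the given $g$.

Any other law with the same $g$ and $E$ also obeys (b) and (\ref{dist}). It therefore has the form
\begin{equation}
P\,\tilde\oplus\,Q=P\oplus R_P(Q), \label{dir}
\end{equation}
where $R_P$ is $O(3)$ covariant, $R_0$ is the identity, and $R_P$ preserves energy and mass. Conversely, every such $R_P$ gives a model. In the coordinates $(\varepsilon,\vec Y)=\Phi_0^{-1}(Q)$, the map $R_P$ can change only the direction of $\vec Y$. When $\vec P$ and $\vec Q$ are collinear it does nothing, by rotation covariance and continuity.

We have thus shown that \emph{the ordered additive models, up to the redefinition of directions (\ref{dir}), correspond one-to-one to the pairs $(g,E)$ in which $g$ is a Lorentz-invariant metric with $g_0=\eta$ and $E=P_0+\dots$ is an isotropic solution of (\ref{eik}).}

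\subsection{Solution in terms of the Doppler law}\label{dop}

We now find all these pairs. Set $s=P^2$. An invariant metric has the form $f_1(s)\,\eta+f_2(s)(P\cdot dP)^2$, and exactly one change of variables (\ref{gauge}), namely $\varphi=f_1^{1/2}$, makes $f_1=1$. We use these variables in this subsection. Inside the light cone, with $s=\mu^2$,
\[
g=F(\mu^2)^2\,d\mu^2-\mu^2\,dH^2 ,
\]
where $dH^2$ is the metric of the unit hyperboloid and $F$ is an arbitrary analytic function with $F(0)=1$.

By isotropy it suffices to work in a plane $P=(t,\rho,0,0)$, where $E$ is even in $\rho$. Inside the cone we write $t=\mu\cosh\xi$, $\rho=\mu\sinh\xi$. The functions
\begin{equation}
\pi=\rho\,\partial_tE+t\,\partial_\rho E=\partial_\xi E,\qquad
y=\frac{t\,\partial_tE+\rho\,\partial_\rho E}{F(s)}=\frac{\mu\,\partial_\mu E}{F(s)} \label{ypi}
\end{equation}
agree with $\rho$ and $t$ to first order, so they are analytic coordinates on the plane. As in (\ref{old}), $\pi$ is the variation of the energy under a boost. The eikonal equation now reads
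\begin{equation}
y^2-\pi^2=s . \label{shell}
\end{equation}

Along the geodesics tangent to $\nabla E$, the quantity $\pi$ is constant, because it is the charge of the boost Killing vector. Along the same curves $ds/dE=2\mu\,\partial_\mu E/F^2=2y/F$, and (\ref{shell}) gives $dy/dE=1/F$. Therefore
\begin{equation}
E=b(\pi)+\int_0^yF(z^2-\pi^2)\,dz , \label{E}
\end{equation}
where $b$ is analytic and even, with $b(0)=0$.

We must check that each pair $(F,b)$ comes from exactly one solution $E(t,\rho)$. By (\ref{shell}), inside the cone
\begin{equation}
t=y\cosh\alpha+\pi\sinh\alpha,\qquad \rho=y\sinh\alpha+\pi\cosh\alpha , \label{boost}
\end{equation}
where $\alpha=\xi-\mathrm{artanh}(\pi/y)$ vanishes at $\pi=0$. The relations (\ref{ypi}) are equivalent to $dE=\pi\,d\xi+Fy\,ds/(2s)$. In terms of the analytic function $\nu(s)=(F(s)-1)/s$, this is
\begin{equation}
dE=\pi\,d\alpha+(F+\pi^2\nu)\,dy-\pi y\,\nu\,d\pi . \label{dE}
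\end{equation}
Given (\ref{E}), equation (\ref{dE}) determines $\alpha$ uniquely. Its solution is
\begin{equation}
\alpha=\int_0^\pi\frac{b'(z)}{z}\,dz-\pi\int_0^y\nu(z^2-\pi^2)\,dz . \label{alpha}
\end{equation}
The $dy$ component of (\ref{dE}) is checked immediately. The $d\pi$ component follows by integrating, from $0$ to $y$, the identity
\[
\partial_z(z\nu)=2F'-\nu+2\pi^2\nu' ,
\]
in which all functions are evaluated at $z^2-\pi^2$. This proves uniqueness.

For existence, take any $(F,b)$. Equations (\ref{boost}) and (\ref{alpha}) define a local analytic diffeomorphism $(y,\pi)\to(t,\rho)$ that commutes with the reflection of the second coordinate. Then (\ref{E}) is an analytic function of $t$ and $\rho^2$, equal to $t$ at first order. It satisfies (\ref{dE}), hence (\ref{ypi}). Since (\ref{shell}) holds by (\ref{boost}), it solves (\ref{eik}) inside the cone, and everywhere by analyticity.

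For a photon $t=\rho$, so that $y=\pi$ by (\ref{ypi}). The inverse of the Doppler law $\pi=D(E)$ is therefore
\begin{equation}
D^{-1}(\pi)=b(\pi)+\int_0^\pi F(z^2-\pi^2)\,dz . \label{abel}
\end{equation}
The first term is even in $\pi$ and the second is odd. So $b$ is the even part of $D^{-1}$, and the odd part gives an Abel equation for $F$, similar to the Herglotz--Wiechert equation for seismic travel times. Write $D^{-1}(\pi)=\sum_{j\ge1}a_j\pi^j$ with $a_1=1$. Using $\int_0^1(1-z^2)^jdz=(2j)!!/(2j+1)!!$, we obtain
\begin{equation}
b(\pi)=\sum_{j\ge1}a_{2j}\pi^{2j},\qquad
F(s)=\sum_{j\ge0}(-1)^j\,\frac{(2j+1)!!}{(2j)!!}\,a_{2j+1}\,s^j . \label{inv}
\end{equation}
The ratio of double factorials lies between $1$ and $2j+1$. Hence $b$ and $F$ both converge near zero if and only if $D^{-1}$ does. The Doppler law is unaffected by (\ref{gauge}) and (\ref{dir}), and we arrive at the main result.

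\medskip\noindent
\emph{Every analytic function $D(E)=E+O(E^2)$ is the Doppler law of an ordered additive model. This model is unique up to the change of variables (\ref{gauge}) and the redefinition of directions (\ref{dir}). With $b$ and $F$ given by (\ref{inv}), a particle of rest energy $m$ has}
\begin{equation}
E=b(\pi)+\int_0^{\sqrt{\mu^2+\pi^2}}F(z^2-\pi^2)\,dz,\qquad m=\int_0^\mu F(z^2)\,dz , \label{main}
\end{equation}
\emph{where $\pi_i=[N_i,E]$ and $\pi=|\vec\pi|$.}

\medskip
For $D(E)=E$ we have $b=0$ and $F=1$, and (\ref{main}) reduces to (\ref{old}). For $D(E)=(1-e^{-aE})/a$ we have $F=(1+a^2s)^{-1/2}$, which is the de Sitter metric of $\kappa$-Poincar\'e. The law $D(E)=\tan(\ell E)/\ell$ gives $F=(1-\ell^2s)^{-1/2}$, which is anti-de Sitter space. For a generic $D$ the curvature is not constant.

\subsection{An explicit realization at all energies}\label{expl}

We now give new models that are defined for all physical momenta. Fix $\ell>0$ and $a\ge0$, and set
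\[
S(E)=\cosh\ell E+\frac a\ell\sinh\ell E,\qquad c=\ell^2-a^2 .
\]
Let $\Sigma$ be the simply connected three-dimensional space of constant curvature $c$. For two points at distance $d$, let $\chi=2c^{-1/2}\sin(c^{1/2}d/2)$ be their chordal distance, continued analytically to $c\le0$. We label a point of $\Sigma$ by the vector $\vec p$ that gives its direction and its chordal distance $p$ from a fixed origin. With $\vec\pi_p=(1-cp^2/4)^{1/2}\,\vec p$, the law of cosines is
\begin{equation}
\chi(\vec p,\vec k)^2=p^2+k^2-\tfrac c2\,p^2k^2-2\,\vec\pi_p\cdot\vec\pi_k . \label{cos}
\end{equation}
Let $T_{\vec p}$ be the isometry of $\Sigma$ that translates along the geodesic from the origin to $\vec p$. The model has the dispersion relation
\begin{equation}
\cosh\ell m=\cosh\ell E-\frac{\ell^2}2\,S(E)\,p^2 \label{disp}
\end{equation}
and the composition law
\begin{equation}
\begin{gathered}
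(E_p,\vec p)\oplus(E_q,\vec q)=\bigl(E_p+E_q,\;T_{\vec p}(\lambda\vec q)\bigr),\\
\lambda=\sqrt{\frac{S(E_q)}{S(E_p)\,S(E_p+E_q)}} .
\end{gathered} \label{comp}
\end{equation}
Physical momenta are those with $E\ge0$ and $m^2\ge0$. For every mass, $p^2$ stays below $2/[\ell(\ell+a)]$ and tends to this value as $E\to\infty$. There is thus an invariant maximum momentum, while the energy is unbounded. For physical $q$ we have $\lambda^2q^2<2/\ell^2$, so $\lambda\vec q$ is a point of $\Sigma$ also when $c>0$.

To verify covariance, define
\begin{gather*}
P_0=\frac{\sinh\ell E}{\ell}+\frac a2\,S(E)\,p^2,\qquad \vec P=S(E)\,\vec\pi_p,\\
P_4=\cosh\ell E-\frac{\ell^2}2\,S(E)\,p^2 .
\end{gather*}
Multiplying out and using (\ref{cos}), we find for any two points
\begin{align}
Z(P,K)&\equiv P_4K_4-\ell^2P\cdot K \nonumber\\
&=\cosh\ell(E_k-E_p)-\frac{\ell^2}2\,S(E_p)S(E_k)\,\chi(\vec p,\vec k)^2 . \label{Z}
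\end{align}
In particular $P_4^2-\ell^2P^2=1$. So $(E,\vec p)$ are coordinates on de Sitter space, with metric $dE^2-S(E)^2d\Sigma^2$. The physical momenta correspond one-to-one to the closed future cone of $P$, the inverse map being given by $S'(E)=\ell^2P_0+aP_4$ and $\vec\pi_p=\vec P/S(E)$. We let the Lorentz group act linearly on $P$. It leaves $Z$ and $P_4=\cosh\ell m$ invariant.

For $K=P\oplus Q$ we have $\chi(\vec p,\vec k)=\lambda q$, and (\ref{Z}) gives
\[
Z(P,P\oplus Q)=\cosh\ell m_Q .
\]
Now $K$ lies in the causal future of $P$ exactly when $E_k\ge E_p$ and $Z(P,K)\ge1$. Hence $L_P$ maps the physical momenta one-to-one onto the causal future of $P$. That set consists of physical momenta, because $P$ is itself in the causal future of the origin. Proper orthochronous Lorentz transformations preserve both $Z$ and the causal order. Therefore (a), (b) and (c) hold for all physical momenta and all finite boosts.

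From $S'(E)=\ell^2P_0+aP_4$ we get $[N_i,E]=P_i/S(E)$. A photon has $P_4=1$ and $|\vec P|=P_0$, so the Doppler law is
\[
D(E)=\frac{S'(E)-a}{\ell^2S(E)},\qquad a_2=\frac a2,\qquad a_3=\frac{\ell^2}3 .
\]
Different values of $(a,\ell)$ thus give inequivalent models. For $a=\ell$, the space $\Sigma$ is flat, $\lambda=e^{-aE_p}$, and we recover $\kappa$-Poincar\'e. For $a\ne\ell$, the model is neither $\kappa$-Poincar\'e nor a model of~\cite{M} in any variables. The simplest case is $a=0$, where $D(E)=\tanh(\ell E)/\ell$ and there are no first-order corrections.

\section{Implications for multiparticle systems}

For $n$ particles, define the partial totals $K^{(0)}=0$ and $K^{(j)}=K^{(j-1)}\oplus P^{(j)}$. They determine the individual momenta, and we let the Lorentz group act by $K^{(j)}\to\Lambda K^{(j)}$. This is a group action for every $n$. It preserves every mass, since (\ref{dist}) gives $m_j^2=\Gamma(K^{(j-1)},K^{(j)})$.

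The total $K^{(n)}$ transforms as a single momentum, so the equality of the incoming and outgoing totals is a covariant conservation law. Its energy component is, in every frame,
\begin{equation}
\sum_{\rm in}E^{(j)}=\sum_{\rm out}E^{(j)} .
\end{equation}
By (b), the total energy does not depend on how the particles are ordered or grouped. The free Hamiltonian is $H=\sum_jH_j$, so $\partial H/\partial H_j=1$. The time evolution is therefore free of the spectator problem described in~\cite{M}, whatever the Doppler law. The boost of a particle does depend on the particles that precede it, as in $\kappa$-Poincar\'e.

The total mass behaves differently. Suppose that $P\oplus Q$ and $Q\oplus P$ always have the same mass. Use normal coordinates, take $P=tu$, and differentiate at $t=0$. The curve $Q\oplus tu$ has initial velocity $\nabla E(Q)$, so the Gauss lemma gives
\[
\frac{d}{dt}(Q\oplus tu)^2=2Q_\mu\frac{\partial E}{\partial Q_\mu}.
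\]
On the other hand, we can differentiate $\Gamma(tu,tu\oplus Q)=Q^2$. The derivative of $\Gamma(tu,Q)$ at $t=0$ is $-2Q_0$, so
\[
\frac{d}{dt}(tu\oplus Q)^2=2Q_0 .
\]
Equating the two expressions degree by degree gives $E=Q_0$. Thus \emph{the total mass can be independent of the ordering only for the undeformed Doppler law $D(E)=E$ of Ref.~\cite{M}.}

\section{Comparison with previous analyses}

The closest work is Ref.~\cite{CCR2}. There $g$ is assumed to be maximally symmetric and each $L_P$ to be an isometry, and $\kappa$-Poincar\'e is obtained as the isotropic associative case. Equation (\ref{dist}) is weaker, since it only requires $L_P$ to preserve distances from the origin. The first-order analyses~\cite{CCM,Lobo} are sensitive to the coefficient $a_2$ alone. We now show why the usual hypotheses leave no room for the other Doppler laws.

\paragraph{Isometric laws.}
Suppose that every $L_P$ is an isometry of $g$. It also preserves $dE$, hence the Hessian of $E$. At the origin this Hessian is rotation invariant and annihilates $\nabla E$. Therefore
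\[
\nabla dE=a\,(g-dE\otimes dE)
\]
everywhere, for some real constant $a$. Along the null geodesic $(\omega,\omega,0,0)$, in normal coordinates, this gives $E''=-aE'^2$. Hence $E=a^{-1}\ln(1+a\omega)$ and $D(E)=(1-e^{-aE})/a$.

By Section~\ref{dop}, $g$ and $E$ are then those of the isometric law
\begin{equation}
(E_p,\vec p)\oplus(E_q,\vec q)=(E_p+E_q,\ \vec p+e^{-aE_p}\vec q),\qquad g=dE^2-e^{2aE}d\vec p^{\,2}. \label{kappa}
\end{equation}
The map $R_P$ of (\ref{dir}) relating the two laws is an isometry that fixes the origin and $dE$, so it is a rotation. It is close to the identity and commutes with the rotations and reflections that fix $\vec P$, so it is the identity. The law is therefore (\ref{kappa}). This is $\kappa$-Poincar\'e for $a\neq0$, and it is the law of~\cite{M}, in the variables $(E,\vec\pi)$, for $a=0$.

\paragraph{Associative laws.}
If $\oplus$ is associative, (\ref{dist}) gives
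\[
\Gamma\bigl(L_PQ,L_P(Q\oplus K)\bigr)=\Gamma(0,K)=\Gamma(Q,Q\oplus K).
\]
So $L_P$ is an isometry, and the law is (\ref{kappa}).

\paragraph{Back-reaction on the rapidity.}
Suppose that $Q'=\Lambda_PQ$, with a Lorentz matrix $\Lambda_P$ independent of $Q$, as in~\cite{GM}. Then (b) and (c) give
\[
E\circ\Lambda\circ L_P=E\circ\Lambda_P+E(\Lambda P).
\]
The differential of the left side has unit norm for $L_P^*g$, and that of the right side has unit norm for $g$. As $\Lambda$ varies, these covectors fill an open piece of the unit hyperboloid of $L_P^*g$. This is clear at $P=Q=0$, and it persists nearby. The two inverse metrics thus agree on an open cone, hence they coincide. Again the law is (\ref{kappa}).

References~\cite{Loret,Lobo} consider, at first order and in $1+1$ dimensions, a back-reaction on both particles. This appears to lie outside (c), but in $3+1$ dimensions it has no $O(3)$-covariant all-order completion. To see this, let $x\in so(1,3)$ act by
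\[
\delta_xP=A_x(Q)P,\qquad \delta_xQ=B_x(P)Q .
\]
Here $A_x$ and $B_x$ are analytic, $O(3)$ covariant, linear in $x$ and valued in $so(1,3)$. They equal $x$ at zero momentum, and also whenever $x$ is a rotation. Closure of the Lorentz algebra requires
\[
\bigl(dA_{x'}[B_xQ]-dA_x[B_{x'}Q]-[A_x,A_{x'}]+A_{[x,x']}\bigr)P=0 ,
\]
together with the equation in which the two particles are exchanged.

Suppose that neither $A_x-x$ nor $B_x-x$ vanishes identically, and call their lowest homogeneous parts $\hat A_x$ and $\hat B_x$. The terms linear in $P$ and the remaining terms give, respectively, at lowest order,
\begin{gather}
d\hat A_{x'}[xQ]-d\hat A_x[x'Q]=[\hat A_x,x']+[x,\hat A_{x'}]-\hat A_{[x,x']}, \label{coc}\\
\bigl(d\hat A_{x'}[\hat B_xQ]-d\hat A_x[\hat B_{x'}Q]\bigr)P=0 . \label{mix}
\end{gather}
Equation (\ref{coc}) says that $\hat A$ is a cocycle. By Whitehead's lemma, every cocycle of a semisimple Lie algebra in a finite-dimensional representation is a coboundary. Hence $\hat A_x=[x,r(Q)]-dr[xQ]$ for a polynomial $r$ valued in $so(1,3)$.

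Since $\hat A$ vanishes for rotations, $r$ is rotation covariant, and by averaging we may take it $O(3)$ covariant. It then has the form $r=f_A(Q_0,|\vec Q|^2)N_{\vec Q}$, where $N_{\vec e}\,P=(\vec e\cdot\vec P,\,P_0\vec e)$. In particular the rotation part of $\hat A_{N_{\vec e}}$ is $f_A[N_{\vec e},N_{\vec Q}]$. The same argument applied to $\hat B$ gives
\[
\hat B_{N_{\vec e}}=f_B\,\bigl([N_{\vec e},N_{\vec P}]-P_0N_{\vec e}\bigr)\qquad\text{for }\vec e\perp\vec P .
\]
The polynomials $f_A$ and $f_B$ are both nonzero.

In (\ref{mix}) take $x=N_{\vec e}$ and $x'=N_{\vec e\,'}$, with $\vec e$ and $\vec e\,'$ orthonormal and orthogonal to $\vec P$. Divide by $f_B$ and then set $P=u$. Using (\ref{coc}) we obtain
\[
\bigl([\hat A_x,x']+[x,\hat A_{x'}]\bigr)u=0 .
\]
Only the rotation parts of $\hat A$ contribute, and for $\vec Q=|\vec Q|\,\vec e$ the left side equals $-f_A|\vec Q|\,(0,\vec e\,')$. Hence $f_A=0$, a contradiction. One of the two back-reactions must therefore vanish, and after exchanging the particles if necessary we are in the previous case.

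We conclude that \emph{an ordered additive model that is isometric or associative has the law (\ref{kappa}), and so does, up to the order of the particles, any additive model satisfying (a) whose boosts act by back-reaction on the rapidities.}

\paragraph{The Magueijo--Smolin model.}
In~\cite{MS} one has $E=P_0/(1+\ell P_0)$. The rest energy $\mu/(1+\ell\mu)$ is not odd in $\mu$, and (\ref{gauge}) cannot make it odd. This contradicts (\ref{main}), so this energy is not additive in any ordered model. Its photon law $D(E)=E(1-\ell E)$, however, is realized near zero momentum by an additive model, whose massive particles obey (\ref{main}).

\section{Conclusions}

We have classified the analytic, isotropic, ordered DSR models with additive energy. In particular: $i)$ additivity produces a metric on momentum space, for which mass is a geodesic distance and energy solves the eikonal equation; $ii)$ additivity places no restriction on the Doppler law of photons, and that law determines the model up to (\ref{gauge}) and (\ref{dir}); $iii)$ the models of Mandanici and $\kappa$-Poincar\'e are the only associative ones, and the only ones whose boosts act by back-reaction on the rapidity; $iv)$ the family (\ref{disp})--(\ref{comp}) has a covariant, extensive energy for any number of particles and at all energies.

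For a general Doppler law the construction holds in a neighbourhood of zero momentum, and we have not determined which laws extend to all energies. The freedom (\ref{dir}) is absent in collinear processes but can affect the others. Models in which each particle transforms in an arbitrary way depending on both momenta lie outside the classification.

\end{document}
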